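\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\Greedy}{\textsc{Greedy}}

\begin{document}

\title{Lower Bounds for Sorting Jordan Sequences\\ with Binary Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 1986, Hoffman, Mehlhorn, Rosenstiehl, and Tarjan showed how to sort in linear
time the points where a simple curve crosses a line, given in their order along
the curve. They conjectured that inserting the points one by one into a splay
tree also takes linear time. We disprove this conjecture. There are Jordan
sequences of length~$n$ on which every binary search tree algorithm, even an
offline one, spends $\Omega(n\log n)$ time. Our curves consist of three families
of nested semicircles. We determine the optimal search cost of every such curve
up to a constant factor: it is~$n$ times the number of steps taken by Euclid's
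algorithm on the sizes of the families. The lower bound uses two properties that subtrees share with the
neighborhoods with which Fox proved an access lemma for the greedy search tree.
\end{abstract}

\section{Introduction}

A \emph{Jordan sequence} lists the points where a simple curve crosses the
$x$-axis, in the order in which the curve visits them. Sorting such a sequence is
a basic step in polygon clipping, and it was a subroutine in early fast
triangulation algorithms~\cite{fntv90,tv88}. Hoffman, Mehlhorn, Rosenstiehl, and
Tarjan sorted Jordan sequences in $O(n)$ time using many level-linked search
trees~\cite{hmrt86}, and Fung et~al. later simplified the method~\cite{fntv90}.

Hoffman et~al. also proposed a much simpler algorithm: insert the points, in the
given order, into a single splay tree. Appealing to the dynamic optimality
conjecture of Sleator and Tarjan~\cite{st85}, they conjectured that this takes
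$O(n)$ time on every Jordan sequence. We call this the \emph{Jordan sorting
conjecture}. To our knowledge, neither a superlinear lower bound nor an
$o(n\log n)$ upper bound has been published for it.

\subsection{Easy Sequences}

There were good reasons to believe the conjecture. Only $2^{O(n)}$ permutations
are Jordan sequences, so counting cannot give a superlinear lower bound. Other
natural classes of this size are easy for binary search trees (BSTs). Splay trees
scan their keys in linear time~\cite{t85}, and permutations that avoid a fixed
pattern have linear optimal cost~\cite{bko24}.

Recent work has also brought dynamic optimality much closer. Chmel et~al. proved
that splay trees are $O(\log\log n\,(\log\log\log n)^2)$-competitive~\cite{chh26}.
The \Greedy{} algorithm~\cite{dhikp09} was shown to be
$2^{O(\sqrt{\log\log n})}$-competitive by Guo et~al.~\cite{gpsw26} and then
$O(\log\log n)$-competitive by Lewenstein~\cite{l26}. These theorems would give
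nearly linear bounds for Jordan sequences if some offline BST could serve them in
linear time. We show that none can.

\subsection{Neighborhoods}

Our tool uses two observations from Fox's analysis of \Greedy{}~\cite{f11}. Fox gives each key an
interval called its \emph{neighborhood}, which stands in for its subtree. A
neighborhood does not change until its key is accessed, and any search inside it
forces such an access. He ranks the keys by the sizes of their neighborhoods and
sums the ranks to get a potential function. The result is an upper bound on the
amortized cost of each search.

The same two properties yield lower bounds. In the plane of keys and times, a
neighborhood sweeps out a rectangle that contains no search. If the searches are
evenly spread, then a wide neighborhood cannot last long, and every tree has many
wide neighborhoods. We therefore weight the \emph{age} of each neighborhood
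according to its rank. The resulting potential bounds the amortized cost of each
search from below, for every BST algorithm.

\subsection{Our Contributions}

For coprime positive integers $a$ and~$b$, we consider a Jordan sequence $J(a,b)$
of length $n=2(a+b)$. Let $k$ be the number of division steps that Euclid's
algorithm makes on the pair $(a+b,a)$. We prove the following.
\begin{itemize}
\item A reverse access lemma, which implies that every BST algorithm pays at
  least $nk/47$ to insert or to search for the keys of $J(a,b)$. Consecutive
  Fibonacci numbers give $\Omega(n\log n)$, so the Jordan sorting conjecture is
  false. The same bound holds for almost all coprime pairs.
\item An offline BST algorithm that searches for the keys of $J(a,b)$ at cost
  $O(nk)$. The optimal search cost is thus $\Theta(nk)$ for every coprime pair.
\end{itemize}
Splay trees sort any sequence in $O(n\log n)$ time~\cite{st85}, so their worst
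case on Jordan sequences is $\Theta(n\log n)$. This does not contradict dynamic
optimality. It shows that the Jordan sorting conjecture was never a consequence
of it.

\subsection{A Note on Earlier Work}

The curves we use are known as rainbow meanders, and the criterion
$\gcd(a,b)=1$ for their connectedness is not new; see Fiedler and
Casta\~neda~\cite{fc12}. That multiples of a fraction are evenly spread at the
scales of its convergents is classical. The Fibonacci case is a standard example
in geometric searching~\cite{fs89}. Our contribution is the observation that a
simple curve can force this pattern on a search tree, together with the tight
analysis of its cost.

The first explicit hard sequence for BSTs, the bit-reversal permutation, is due
to Wilber~\cite{w89}. His first lower bound could replace our reverse access
lemma once Lemma~\ref{lem:spread} is known. We use neighborhoods because they
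give a short proof from first principles. Our upper bound nests one search tree
inside another, in the manner of the composition bounds of Chalermsook
et~al.~\cite{cgkms16}.

\section{Searching and Sorting with BSTs}

\subsection{The Search Model}

We use the model of Demaine et~al.~\cite{dhikp09}. The keys are
$0,1,\dots,n-1$. An \emph{execution} of a sequence $S=\langle s_1,\dots,s_m\rangle$
starts from any BST~$T_0$ on these keys. At time~$i$ it chooses a set $\tau_i$ of
nodes of $T_{i-1}$ that contains $s_i$ and is closed under taking parents. It
rearranges $\tau_i$ into any BST and reattaches the subtrees that hung from it,
unchanged, to form~$T_i$. The keys in $\tau_i$ are \emph{accessed} at time~$i$,
and the cost of the execution is $\sum_i|\tau_i|$. All choices, including that
of~$T_0$, may depend on the whole sequence.

\subsection{The Insertion Model}

Now let $S$ be a permutation of the keys. An \emph{insertion execution} starts
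from the empty tree. At time~$i$ it attaches $s_i$ as a leaf, and then accesses
and rearranges a set $\tau_i\ni s_i$ as above. Splay tree insertion has this
form, with $\tau_i$ consisting of $s_i$ and its search path. The following
reduction is standard.

\begin{lemma}\label{lem:insert}
For every insertion execution of a permutation~$S$, there is an execution of~$S$
in the search model with the same cost.
\end{lemma}
\begin{proof}
Let $T_i$ be the tree after $i$ insertions. Each empty child position of~$T_i$
corresponds to an interval of keys that have not been inserted yet. Fill that
position with the BST on the interval that is heap-ordered by insertion time,
earliest at the root. Call the result~$\hat T_i$.

In $\hat T_{i-1}$, the key $s_i$ is the root of its filling, so it occupies the
position where the insertion attaches it. Its two subtrees are the fillings for
the two intervals that it creates. Hence $\tau_i$ is closed under parents
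in~$\hat T_{i-1}$, and the same rearrangement produces~$\hat T_i$. \qed
\end{proof}

\section{Rainbow Curves}

Fix coprime positive integers $a$ and~$b$, and let $h=a+b$ and $n=2h$. Mark the
points $0,1,\dots,n-1$ on the $x$-axis and draw three families of concentric
semicircles.
\begin{itemize}
\item Below the axis, join $p$ to $n-1-p$ for every~$p$.
\item Above the axis, join $p$ to $2a-1-p$ for $p<2a$.
\item Above the axis, join $p$ to $n+2a-1-p$ for $p\ge2a$.
\end{itemize}
No two semicircles cross. Each marked point is the end of one lower and one upper
semicircle, so the drawing is a union of disjoint simple closed curves. See
Fig.~\ref{fig:rainbow}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[gray] (-1,0)--(10,0);
\foreach \p/\r in {5/2.5,4/1.5,3/0.5,9/1.5,8/0.5} \draw (\p,0) arc (0:180:\r);
\foreach \p/\r in {9/4.5,8/3.5,7/2.5,6/1.5,5/0.5} \draw (\p,0) arc (0:-180:\r);
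\foreach \p in {0,...,9} {
  \fill (\p,0) circle (2.5pt);
  \node[above right,inner sep=1pt] at (\p,0) {\scriptsize\p};}
\end{tikzpicture}
\caption{The curve for $a=3$ and $b=2$. Its Jordan sequence is
$\langle0,9,6,3,2,7,8,1,4,5\rangle$.}
\label{fig:rainbow}
\end{figure}

Modulo~$n$, a lower semicircle takes $p$ to $-1-p$, and an upper semicircle takes
$p$ to $2a-1-p$. A lower one followed by an upper one therefore takes $p$ to
$p+2a$. If we start at~$0$ and head downward, we visit
\begin{equation}\label{eq:seq}
s_{2t+1}=2\,(ta\bmod h),\qquad s_{2t+2}=n-1-s_{2t+1}\qquad(0\le t<h).
\end{equation}
Since $\gcd(a,h)=1$, the odd-numbered terms are all the even points, and the
even-numbered terms are all the odd points. So the drawing is a single simple
closed curve, and $J(a,b)=\langle s_1,\dots,s_n\rangle$ is a Jordan sequence.

Run Euclid's algorithm from $d_0=h$ and $d_1=a$, writing
\[
d_{j-1}=c_jd_j+d_{j+1},\qquad 0\le d_{j+1}<d_j\qquad(1\le j\le k),
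\]
where $d_k=1$ and $d_{k+1}=0$. Let $p_j/q_j$, for $0\le j\le k$, be the
convergents of $a/h=[0;c_1,\dots,c_k]$ in lowest terms. We need these standard
facts~\cite[Chapter~X]{hw}:
\begin{equation}\label{eq:cf}
1=q_0\le q_1\le\dots\le q_k=h,\qquad q_{j+2}\ge2q_j,\qquad
\left|\frac ah-\frac{p_j}{q_j}\right|\le\frac1{q_j^2}.
\end{equation}

Call a sequence \emph{$(w,L)$-spread} if, for every interval of at least $w$
consecutive keys, any $L$ consecutive terms of the sequence include a key of that
interval.

\begin{lemma}\label{lem:spread}
For each $0\le j\le k$, the sequence $J(a,b)$ is $(2n/q_j,\,2q_j)$-spread.
\end{lemma}
\begin{proof}
Write $p/q$ for $p_j/q_j$, and let $\delta=a/h-p/q$. Consider an interval of at
least $2n/q$ keys whose least key is~$u$, and let $\alpha=u/n$. By
(\ref{eq:seq}), $s_{2t+1}/n$ is the fractional part of $ta/h$. Any $2q$
consecutive terms include $s_{2t+1}$ for $q$ consecutive values $t=t_0+i$, where
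$0\le i<q$. It suffices to find one with
$ta/h\in[\alpha,\alpha+2/q)$ modulo~$1$.

We have $ta/h=(t_0a/h+ip/q)+i\delta$. Since $p$ and $q$ are coprime, the $q$
numbers in parentheses are equally spaced modulo~$1$. Every half-open interval of
length $1/q$ contains one of them. If $\delta\ge0$, choose the one in
$[\alpha,\alpha+1/q)$. Otherwise choose the one in $[\alpha+1/q,\alpha+2/q)$. By
(\ref{eq:cf}) we have $|i\delta|<1/q$, so adding $i\delta$ leaves the chosen
number inside $[\alpha,\alpha+2/q)$. \qed
\end{proof}

\section{A Reverse Access Lemma and its Corollaries}

In this section we show that a sequence that is spread at many scales is
expensive for every execution. The lemma itself makes no reference to curves.

\subsection{Potentials and Neighborhoods}

Fix reals $w_0\ge\dots\ge w_k>0$ and positive integers $L_0\le\dots\le L_k$, and
set $L_{k+1}=\infty$. Let $S$ be a sequence of $m$ searches that is
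$(w_j,L_j)$-spread for every $0\le j\le k$, and fix any execution of~$S$.

Let $\rho(x,i)$ be the last time up to and including~$i$ at which $x$ is
accessed, or~$0$ if there is none. The \emph{neighborhood} $\Gamma(x,i)$ is the
interval of keys in the subtree of~$x$ in~$T_i$. Fox defines neighborhoods from
last access times because the geometric form of \Greedy{} has no explicit tree.
Here we have a tree, so we use it. The \emph{rank} $r(x,i)$ is the least~$j$ with
$|\Gamma(x,i)|\ge w_j$, or $k+1$ if there is none. Define
\[
\varphi(x,i)=\frac{i-\rho(x,i)}{L_{r(x,i)}},\qquad
\Phi(i)=\sum_{x}\varphi(x,i).
\]
The \emph{amortized cost} of search~$i$ is $|\tau_i|+\Phi(i)-\Phi(i-1)$.

\begin{lemma}[Reverse Access Lemma]\label{lem:reverse}
The amortized cost of every search is at least
\[
A=\sum_{j=0}^{k}\left(\frac1{L_j}-\frac1{L_{j+1}}\right)
\left(\frac{n+1}{w_j+1}-1\right),
\]
and the total cost of the execution is at least $mA-n$.
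\end{lemma}

\subsection{Immediate Consequences}

We derive the results on Jordan sequences first and prove the lemma afterward.

\begin{corollary}[Euclidean Lower Bound]\label{cor:euclid}
Every execution of $J(a,b)$, by searches or by insertions, costs at least
$nk/47$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:insert} we need only consider searches.
Lemma~\ref{lem:spread} lets us take $w_j=2n/q_j$ and $L_j=2q_j$. Since
$q_j\le n/2$, we have $w_j+1\le5n/(2q_j)$, and so
$(n+1)/(w_j+1)\ge2q_j/5$. Setting $q_{k+1}=\infty$, we get
\[
A\ge\frac15\sum_{j=0}^{k}\left(1-\frac{q_j}{q_{j+1}}\right)-\frac12 .
\]
Every term of this sum is nonnegative, and the last is~$1$. For $j\le k-2$, the
ratios $u=q_j/q_{j+1}$ and $v=q_{j+1}/q_{j+2}$ are at most~$1$, and
(\ref{eq:cf}) gives $uv\le1/2$. Thus $u+v\le1+uv\le3/2$, and terms $j$ and $j+1$
add up to at least~$1/2$. Pairing off the first $k$ terms shows that the sum is
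at least $(k-1)/4+1$.

Hence $A\ge(k-7)/20$, and the cost is at least $n(k-27)/20$. This is at least
$nk/47$ when $k\ge47$. For smaller~$k$, the trivial bound of $n$ suffices. \qed
\end{proof}

\begin{corollary}[The Jordan Sorting Conjecture Is False]\label{cor:main}
For every even $n\ge4$, there is a simple closed curve whose Jordan sequence has
length~$n$ and costs $\Omega(n\log n)$ in every insertion execution. In
particular, sorting it with a splay tree takes $\Theta(n\log n)$ time and
comparisons.
\end{corollary}
\begin{proof}
Let $F_1=F_2=1,F_3,\dots$ be the Fibonacci numbers. Choose the largest $k\ge1$
with $n'=2F_{k+2}\le n$, so that $n'>n/2$. Take $a=F_{k+1}$ and $b=F_k$. Euclid's
algorithm makes exactly $k=\Theta(\log n)$ steps on $(F_{k+2},F_{k+1})$. By
Corollary~\ref{cor:euclid}, inserting $J(a,b)$ costs $\Omega(n\log n)$.

If $e=n-n'$ is positive, we lengthen the curve. Its last semicircle lies above
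the axis and returns from $2a-1$ to~$0$. Replace it by an upper semicircle from
$2a-1$ to~$-e$, followed by alternately lower and upper semicircles through
$-e+1,\dots,-1,0$. Because $e$ is even, the curve is again simple and closed. Its
Jordan sequence has length~$n$ and begins with $J(a,b)$.

A splay insertion compares the new key with every other node that it accesses, so
the lower bound also counts comparisons. The upper bound is that of Sleator and
Tarjan~\cite{st85}. \qed
\end{proof}

Fibonacci numbers are not special here. Dixon~\cite{d70} proved that, for all but
$o(H^2)$ pairs $1\le a\le h\le H$, Euclid's algorithm makes
$(12\pi^{-2}\ln2)\ln h+O((\ln h)^{2/3})$ steps. Coprime pairs have positive
density, so Corollary~\ref{cor:euclid} gives the following.

\begin{corollary}[Typical Curves]\label{cor:typical}
For all but an $o(1)$ fraction of the coprime pairs with $a+b\le H$, every
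execution of $J(a,b)$ costs $\Omega(n\log n)$.
\end{corollary}

A few extra pointers into the tree do not help either. Chalermsook
et~al.~\cite{cgkms18} proved that a BST with $f\ge2$ independently moving fingers
can be simulated by an ordinary BST with an $O(\log f)$ factor overhead.

\begin{corollary}[Multiple Fingers]
With $f\ge2$ fingers, searching for the keys of $J(F_{k+1},F_k)$ costs
$\Omega(n\log n/\log f)$. Linear cost requires $n^{\Omega(1)}$ fingers.
\end{corollary}

\subsection{Aging Neighborhoods}

We turn to the proof of Lemma~\ref{lem:reverse}. Our starting point is the
counterpart of the two properties that Fox uses for \Greedy{}.

\begin{lemma}\label{lem:frozen}
If $x$ is not accessed at time~$i$, then $\Gamma(x,i)=\Gamma(x,i-1)$, and this
interval does not contain~$s_i$.
\end{lemma}
\begin{proof}
The set $\tau_i$ is closed under parents and omits~$x$, so it omits the entire
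subtree of~$x$. That subtree therefore excludes~$s_i$ and is left unchanged. \qed
\end{proof}

\begin{lemma}\label{lem:age}
For every key~$x$ and time $i\ge0$, we have
$0\le\varphi(x,i)\le1-1/L_{r(x,i)}$.
\end{lemma}
\begin{proof}
Let $j=r(x,i)$. If $j=k+1$, then $\varphi(x,i)=0$. Otherwise $\Gamma(x,i)$ has at
least $w_j$ keys. By Lemma~\ref{lem:frozen}, none of the searches at times
$\rho(x,i)+1,\dots,i$ falls in this interval. Since $S$ is $(w_j,L_j)$-spread,
there are at most $L_j-1$ such times. \qed
\end{proof}

\begin{lemma}\label{lem:amortized}
The amortized cost of search~$i$ is at least $\sum_x1/L_{r(x,i-1)}$.
\end{lemma}
\begin{proof}
If $x$ is not accessed, its rank stays the same by Lemma~\ref{lem:frozen}, and
its age grows by one. It contributes exactly $1/L_{r(x,i-1)}$ to the amortized
cost. If $x$ is accessed, then $\varphi(x,i)=0$, so it contributes
$1-\varphi(x,i-1)$. This is at least $1/L_{r(x,i-1)}$ by Lemma~\ref{lem:age}.
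\qed
\end{proof}

\subsection{Counting Large Neighborhoods}

It remains to show that no tree can make the sum in Lemma~\ref{lem:amortized}
small.

\begin{lemma}\label{lem:count}
For every $w>0$ and every time~$i$, at least $(n+1)/(w+1)-1$ keys~$x$ satisfy
$|\Gamma(x,i)|\ge w$.
\end{lemma}
\begin{proof}
Suppose there are $z$ such keys. They form a set closed under parents. Removing
them from $T_i$ leaves $z+1$ subtrees, some possibly empty, each with fewer than
$w$ keys. So $n\le z+(z+1)w$, which is to say $n+1\le(z+1)(w+1)$. \qed
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[of Lemma~\ref{lem:reverse}]
For every rank~$r$ we have $1/L_r=\sum_{j=r}^{k}(1/L_j-1/L_{j+1})$, and each term
of this sum is nonnegative. Since the $w_j$ are nonincreasing, a key has rank at
most~$j$ exactly when its neighborhood has at least $w_j$ keys. Therefore
\[
\sum_x\frac1{L_{r(x,i-1)}}
=\sum_{j=0}^{k}\left(\frac1{L_j}-\frac1{L_{j+1}}\right)
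\bigl|\{x:|\Gamma(x,i-1)|\ge w_j\}\bigr|\ \ge\ A
\]
by Lemma~\ref{lem:count}. Lemma~\ref{lem:amortized} now gives the bound on the
amortized cost. Finally, $\Phi(0)=0$, and $\Phi(m)\le n$ by Lemma~\ref{lem:age}.
The total cost is thus at least $mA-n$. \qed
\end{proof}

\section{A Matching Upper Bound}

When the quotients $c_j$ are large, $k$ is much smaller than $\log n$. We show
that Corollary~\ref{cor:euclid} is tight for searches in this case as well.

\begin{theorem}[Euclidean Cost Theorem]\label{thm:tight}
For all coprime $a$ and~$b$, the least cost of an execution of $J(a,b)$ in the
search model is $\Theta(nk)$.
\end{theorem}

Group the keys into \emph{pairs} $\{2y,2y+1\}$, numbered by $y=0,\dots,h-1$. We
regard the odd-numbered searches as the steps of one \emph{walker} and the
even-numbered searches as the steps of another. By (\ref{eq:seq}), each walker
visits every pair once. The first moves by $+a$ modulo~$h$, and the second by
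$-a$ modulo~$h$.

We divide the keys recursively into \emph{blocks}. A block of \emph{type}~$j$
consists of $d_j$ consecutive pairs, and the whole key set has type~$0$. For
$j<k$, the children of a block of type~$j$ are $c_{j+1}$ blocks of type $j+1$,
followed by one block of type $j+2$ if $d_{j+2}>0$. A block of type~$k$ is a
single pair, and its children are its two keys.

\begin{lemma}\label{lem:return}
In a block of type $j<k$, successive visits of one walker differ by $+d_{j+1}$
pairs modulo~$d_j$. Those of the other walker differ by $-d_{j+1}$ pairs
modulo~$d_j$.
\end{lemma}
\begin{proof}
Suppose a walker moves by $+e$ modulo~$d$, where $0<e<d$, and let $B$ be an
interval of $e$ residues. Lift the walk to the integers. It meets each successive
translate $B+\ell d$ exactly once. The offsets $o$ and $o'$ of successive visits
to~$B$ therefore satisfy $o'+d\equiv o\pmod e$. So inside~$B$ the walker moves by
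$-(d\bmod e)$ modulo~$e$. Symmetrically, a walker that moves by $-e$ moves inside
$B$ by $+(d\bmod e)$.

The lemma holds for type~$0$, and we proceed by induction. For a child of type
$j+1$, apply the observation above with $d=d_j$ and $e=d_{j+1}$. For the child of
type $j+2$, apply it first to the last $d_{j+1}$ pairs of the parent, and then
again to the last $d_{j+2}$ of those. Each application reverses the directions of
both walkers, so they remain opposite. \qed
\end{proof}

Call the empty child positions of a BST its \emph{slots}, ordered from left to
right. To \emph{serve} a slot is to access a set of nodes that is closed under
parents and contains the path to that slot. The set may then be rearranged. A
\emph{phase} is a sequence of slot requests that splits into two monotone
subsequences, such that every slot of the first is at most every slot of the
second.

\begin{lemma}\label{lem:phase}
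Starting from any BST with $c$ nodes, a phase of $v$ requests can be served at
cost $O(c+v)$.
\end{lemma}
\begin{proof}
Serve the first request by accessing all $c$ nodes, and rebuild the tree as
follows. Choose a slot that is at least every slot of the first subsequence and
at most every slot of the second. Put the one or two nodes that bound it at the
top. The other nodes form a left and a right subtree, and each of these receives
a monotone sequence of requests.

Consider a subtree whose requests increase; the other case is symmetric. Start it
as a path of right children. Call a node \emph{passed} once a slot to its right
in this subtree has been requested. We keep the largest passed node, if any, at
the root of the subtree, with the unpassed nodes in a path of right children
below it. To serve a request, access that root, the newly passed nodes, and the
first unpassed node, and rearrange them to restore this shape. The cost is $O(1)$
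plus the number of newly passed nodes, and each node is passed only once. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:tight}]
The lower bound is Corollary~\ref{cor:euclid}. For the upper bound, define the
\emph{separators} of a block to be the least keys of all its children but the
first. Every key other than~$0$ is a separator of exactly one block.

We keep $0$ at the root, and store the separators of each block as a connected
piece of the tree. The slots of this piece correspond to the children of the
block, and they hold the pieces of those children. To search for~$s$, we access
the root. Then, in each block containing~$s$, we serve the slot of the child
containing~$s$. The accessed nodes form a set closed under parents. This set
contains the path to the empty position just to the right of~$s$, and hence
contains~$s$. Each piece is rearranged separately, so the layout is preserved.

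A block of type~$k$ costs $O(1)$ in total. Consider a block of type $j<k$. It has
at most $c_{j+1}$ separators and receives $2d_j$ requests. By
Lemma~\ref{lem:return}, each walker makes $d_j-1$ moves of length $d_{j+1}$ in
this block, so it wraps around at most $d_{j+1}$ times. Cut the requests just
before every wrap. This leaves at most $2d_{j+1}+1$ periods. Within a period, the
keys of one walker increase and those of the other decrease.

Cut each period once more, just before the first request after which the
increasing walker has visited a larger key than the decreasing walker has, in
that period. Before this cut, every key of the increasing walker is less than
every key of the decreasing walker. From the cut on, the opposite holds. So the
block's requests form at most $4d_{j+1}+2$ phases. By Lemma~\ref{lem:phase},
they cost $O(c_{j+1}d_{j+1}+d_j)=O(d_j)$ in total.

Each block thus costs $O(1)$ per key that it contains. A key lies in at most
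$k+1$ blocks, so the whole execution costs $O(nk)$. \qed
\end{proof}

\section{Closing Remarks}

Jordan sequences can be sorted in linear time, but not by insertion into a BST,
however cleverly the tree is adjusted. On the curves of
Corollary~\ref{cor:typical}, splay trees and \Greedy{} are within a constant
factor of optimal simply because of their $O(\log n)$ amortized
bounds~\cite{f11,st85}. We have not shown that either algorithm matches
Theorem~\ref{thm:tight} when $k$ is small, as dynamic optimality would require.

Our curves are also a vanishing fraction of all Jordan sequences. The conjecture
of Hoffman et~al. may still hold on average, and we leave open the optimal cost
of a uniformly random Jordan sequence.

\end{document}
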